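\documentclass{amsart}
\usepackage{amssymb,thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\lk}{lk}

\title{The Dwyer Numbers of Slice Knots in 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuzbary used the Dwyer number to find null-homotopic knots in $\#^\ell S^1\times S^2$ which are slice in $\natural^\ell D^2\times S^2$ but are not concordant to the unknot. We replace $\natural^\ell D^2\times S^2$ by an arbitrary filling $W$ without $3$-handles and determine exactly which Dwyer numbers $q\geq 6$ occur. If $b_2(W)=0$, none does. If $b_2(W)>0$, every such value attained by any knot is attained by a null-homotopic knot which is slice in $W$. The disk can be chosen null-homologous except when $W$ is definite and $q$ is odd, where a parity obstruction for Milnor's invariants rules it out. We prove a corresponding existence theorem for all other boundaries except $S^3$. We also characterize the curves relative to which the Dwyer number is defined, answering a question of Kuzbary.
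\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in the boundary $M$ of a $4$-manifold $W$ is \emph{slice in $W$} if it bounds a smooth, properly embedded disk in $W$. It is \emph{H-slice in $W$} if the disk can be chosen to vanish in $H_2(W,M)$. A knot which is concordant to the unknot in $M\times I$ has both properties for every $W$, but a slice disk may use the topology of $W$ in an essential way.

For $M=M_\ell:=\#^\ell S^1\times S^2$ with $\ell\geq1$, Kuzbary \cite{Kuz} measured this difference with the Dwyer number $D(K)$. This concordance invariant of null-homologous knots is the weight of a first non-vanishing Milnor invariant, and it is infinite for the unknot. Her realization theorem gives a family of null-homotopic knots which are slice in $\natural^\ell D^2\times S^2$, have trivial algebraic self-linking number in the sense of Schneiderman \cite{Sch}, and have finite Dwyer number. It leads to two questions.

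\begin{itemize}
\item \textit{Which fillings contain such knots, and which Dwyer numbers occur in a given filling?}
\item \textit{How much of this survives in $3$-manifolds other than $M_\ell$?}
\end{itemize}

Our main theorem answers the first question for fillings \emph{without $3$-handles}, that is, those built from handles of index at most two. We call $W$ \emph{definite} if the intersection form on $H_2(W;\R)$ is positive definite or negative definite.

\begin{restatable*}{thm}{mainthm}\label{thm:main}
Let $W$ be a $4$-manifold without $3$-handles with $\partial W=M_\ell$. Let $q\geq 6$ be an integer with $(\ell,q)\neq(1,7)$.
\begin{enumerate}
\item Some null-homotopic knot with $D(K)=q$ is slice in $W$ if and only if $b_2(W)>0$.
\item Some null-homotopic knot with $D(K)=q$ is H-slice in $W$ if and only if $b_2(W)>0$ and either $q$ is even or $W$ is not definite.
\end{enumerate}
The knots in (2) can be given trivial algebraic self-linking number when $q$ is sufficiently large, and for every $q$ as above when $W$ is simply connected.
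\end{restatable*}

The exception is necessary, since no knot in $S^1\times S^2$ has Dwyer number $7$. The theorem becomes false if the hypothesis on handles is dropped (Remark \ref{rem:handles}). For $W=\natural^\ell D^2\times S^2$ it contains Kuzbary's realization theorem, now with every possible Dwyer number $q\geq6$. Knots with different $q$ remain distinct under topological concordance and local knotting.

Several constructions of slice knots which are not concordant to the unknot are known. Davis, Nagel, Park, and Ray \cite{DNPR} found infinitely many for $D^2\times S^2$. Klug and Ruppik \cite{KR} found a null-homotopic one whenever $W$ consists of a $0$-handle and at least one $2$-handle; for $M\neq S^3$ their knot is detected by its self-linking number. McConkey, St.\ Clair, Wells, and Zhang \cite{MSWZ} recently gave examples in certain contractible manifolds. Stees \cite{Ste1,Ste2} has defined and realized Milnor invariants of knots in general $3$-manifolds, without requiring the knots to be slice in a filling.

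The ``only if'' statements of Theorem \ref{thm:main} hold for all fillings. They follow from a result about classical links.

\begin{restatable*}{thm}{paritythm}\label{thm:parity}
Let $L\subset S^3$ be a link with vanishing linking numbers whose $0$-surgery bounds a $4$-manifold $Z$. If $b_2(Z)=0$, all Milnor invariants of $L$ vanish. If $Z$ is definite, the first non-vanishing Milnor invariant of $L$, if there is one, has even weight.
\end{restatable*}

The first assertion is a familiar consequence of Stallings' theorem \cite{Sta}. The closest precedent for the second is due to Cochran and Tweedy \cite{CT}. For links bounding null-homologous disks in a simply connected positive definite manifold, they showed that the invariants of weight $3$ vanish and that $\bar\mu(iijj)$ has a fixed sign.

We turn to the second question. In a general closed $3$-manifold, Kuzbary defines $D(K,\gamma)$ only when $\gamma$ is what we will call a \emph{reference curve}. This means that for every knot $K$ homologous to $\gamma$, some homomorphism of knot groups $G(\gamma)\to G(K)$ induces an isomorphism on $H_1$. She asks whether every homology class contains a reference curve \cite[Section 1.1, Question 3]{Kuz}.

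\begin{restatable*}{thm}{referencethm}\label{thm:reference}
A knot $\gamma$ in a closed $3$-manifold $M$ is a reference curve if and only if some homomorphism from $G(\gamma)$ to a free group induces an isomorphism on $H_1$. Every class in $H_1(M)$ contains a reference curve if and only if $M$ is an integral homology sphere.
\end{restatable*}

For example, $T^3$ has no reference curve at all. In general we therefore use the weight $\widetilde D(K)$ of the first non-vanishing Milnor invariant of the preimage of $K$ in the universal cover. This is an invariant of the kind studied by Heck \cite{Hec} and Stees \cite{Ste1}.

\begin{restatable*}{thm}{otherthm}\label{thm:other}
Let $W$ be a $4$-manifold without $3$-handles whose boundary is neither $S^3$ nor any $M_\ell$. For every $q\geq6$ with $q\neq7$, there is a null-homotopic knot $K$ with trivial algebraic self-linking number and $\widetilde D(K)=q$ which is H-slice in $W$.
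\end{restatable*}

\subsection{Future Questions} We do not settle the following.
\begin{enumerate}
\item For exactly which $W$ do the Dwyer numbers $4$ and $5$ occur? Smaller values never occur for null-homotopic knots.
\item Can the absence of $3$-handles be weakened to the surjectivity of $\pi_1(\partial W)\to\pi_1(W)$?
\item When $W$ is definite and $q$ is odd, can the knots of Theorem \ref{thm:main}(1) always be given trivial self-linking number?
\end{enumerate}

\subsection{Outline} Section \ref{sec:background} collects the known results we use. Section \ref{sec:cs} proves Theorem \ref{thm:parity} and a surgery formula for Milnor's invariants. Section \ref{sec:realize} constructs the knots and proves Theorem \ref{thm:main}. Section \ref{sec:other} treats other $3$-manifolds.

\section{Background}\label{sec:background}

Ambient manifolds are smooth, connected and oriented, and they are compact unless they arise as covering spaces. We write $E(L)$ for the exterior of a link and $G(L)$ for its fundamental group. The lower central series of a group is $G=G_1\supset G_2\supset\cdots$. In groups and in Lie algebras, $\ad_ab=[a,b]$.

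For $L\subset S^3$, let $w(L)$ be the least weight $|I|$ of a nonzero Milnor invariant $\bar\mu_L(I)$, or $\infty$ if there is none. Let $x_i$ and $l_i$ be the meridians and $0$-framed longitudes, and let $F$ be the free group on the $x_i$. The Magnus expansion sends $x_i$ to $1+X_i$ in the ring of real power series in noncommuting variables $X_i$. We write $X_I$ for the monomial with multi-index $I$, and $O(j)$ for terms of degree at least $j$.

\begin{thm}[Milnor \cite{Mil}]\label{thm:milnor}
Let $G=G(L)$. Then $w(L)\geq q$ if and only if every $l_i$ lies in $G_{q-1}$. In that case the meridians induce $F/F_q\cong G/G_q$, the Magnus expansion of $l_i$ is $1+\sum_{|I|=q-1}\bar\mu_L(Ii)X_I+O(q)$, and the invariants of weight $q$ are unchanged by cyclic permutations of their indices.
\end{thm}

Let $\f_j$ be the space of real Lie polynomials of degree $j$ in the $X_i$. If $j<w(L)$, an element of $G_j$ has a \emph{class} in $\f_j$, namely the degree $j$ term of its Magnus expansion. Classes are invariant under conjugation, and they turn commutators into brackets.

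View $M_\ell$ as $0$-surgery on an unlink $U$ with meridians $a_1,\dots,a_\ell$. Draw a null-homologous knot $K\subset M_\ell$ in $E(U)$, give it the index $0$, and call its meridian $x$. Following \cite[Section 4]{Kuz}, its Dwyer number is
\[
D(K)=w(K\cup U).
\]
Since $\bar\mu(0\cdots0)=0$, cyclic symmetry gives the following.
\begin{equation}\label{eq:Ulong}
\text{If $D(K)=q<\infty$, some longitude of $U$ lies outside $G(K\cup U)_q$.}
\end{equation}
The group $G(K)$ is the quotient of $G(K\cup U)$ by the longitudes of $U$, and finitely generated nilpotent groups are Hopfian. Hence $G(K)/G(K)_m\cong F/F_m$ exactly when $m<D(K)$. (A definition through these quotients is thus smaller by one; we always normalize by Milnor weight.) By Stallings' theorem, $D$ is invariant under topological concordance and local knotting.

If $K$ is null-homotopic, it is trivial in $\pi_1(E(U))=\pi_1(M_\ell)$. Every first non-vanishing invariant of $K\cup U$ then contains the index $0$ at least twice. Invariants of weight $3$ with a repeated index vanish when linking numbers do, so $D(K)\geq4$. A two-component link never has $w(L)=7$. Indeed, by \cite{Orr} the number of independent first non-vanishing invariants of that weight is $2\dim\f_6-\dim\f_7=18-18=0$.

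The algebraic self-linking number \cite{Sch} of a null-homotopic knot in $M$ counts the essential double points of an immersed disk in $M\times I$ by their group elements. It is trivial exactly when distinct lifts of the knot to the universal cover have linking number zero.

A \emph{fusion} is a sequence of band sums, each joining distinct components. If a link bounds disjoint disks in $W$, so does any link obtained from it by fusing parallel copies taken with the framings of the disks. Part (1) of the next lemma is \cite[Proposition 2.1]{Dav}.

\begin{lem}\label{lem:handles}
Let $W$ have no $3$-handles, and let $M=\partial W$. Then $\pi_1(M)\to\pi_1(W)$ is onto. Moreover:
\begin{enumerate}
\item every element of its kernel $R$ is represented by a knot which is slice in $W$;
\item any finitely many classes in $H_2(W,M)$ are represented by disjoint disks.
\end{enumerate}
\end{lem}

\begin{proof}
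Upside down, $W$ is obtained from $M\times I$ by attaching handles of index at least two. The attaching circles of the $2$-handles normally generate $R$, and their cores generate $H_2(W,M)$. Now fuse parallel copies.
\end{proof}

\section{Milnor's invariants and intersection forms}\label{sec:cs}

We compute with Chen's power series connections \cite{Che}. The relation of Milnor's invariants to Massey products \cite{Por,Tur} and to the tree-level part of perturbative invariants \cite{GL,HM} is well known. Lemma \ref{lem:cs} is a version of it which we prove directly.

Let $\tr$ be the projection from power series to series of cyclic words. It satisfies $\tr([P,Q]V)=\tr(P[Q,V])$, and it becomes the usual trace when matrices are substituted for the variables.

\begin{lem}\label{lem:algebra}
Let $X$ and $Y$ be distinct variables.
\begin{enumerate}
\item If $P_1,\dots,P_r\in\f_j$ are not all zero, then $\sum\tr(P_i^2)\neq0$.
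\item If $P\in\f_j$ does not involve $X$ and is not a scalar multiple of $Y$, then $\tr(\ad_X^aP\cdot\ad_X^bY)\neq0$ for $a+b\geq2$.
\item We have $\tr(\ad_X^aY\cdot\ad_X^b[[X,Y],Y])\neq0$ for $a+b\geq4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonzero polynomial does not vanish identically on complex matrices of large size, and hence not on their real form, the skew-Hermitian matrices. On these, each $P_i$ takes skew-Hermitian values. The trace of $P_i^2$ is then nonpositive, and it is negative where $P_i\neq0$.

In (2) and (3), put $s=a+b$. Up to sign we may assume $a=s$ and $b=0$.

(2) Choose a monomial $m\neq Y$ with coefficient $c\neq0$ in $P$. The cyclic word $XmX^{s-1}Y$ has coefficient $\pm sc$.

(3) Substitute $X=\operatorname{diag}(3,0,1)$ and $Y=E_{12}+E_{23}+E_{31}$. The trace is $3^s-5(-1)^s+4(-2)^s$, which is positive for $s\geq4$.
\end{proof}

If $w(L)\geq q\geq3$, set
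\[
\mu_q(L)=\frac2q\sum_{|I|=q}\bar\mu_L(I)\tr X_I .
\]
By cyclic symmetry, $\mu_q(L)=0$ if and only if $w(L)>q$.

A \emph{connection} is a series $A=A_1+A_2+\cdots$, where $A_j$ is a $1$-form with values in $\f_j$. Its curvature is $\Omega_A=dA+A^2$; we omit wedge signs. Modulo any $O(j)$, this is an ordinary connection for a simply connected nilpotent Lie group.

Suppose that $\Omega_A=O(j)$. Then holonomy modulo $O(j)$ is a homomorphism on $\pi_1$, and the degree $j$ part $\Omega_j$ is closed by the Bianchi identity. Subtracting from $A$ a $1$-form $B$ with values in $\f_j$ changes the curvature to $\Omega_j-dB+O(j+1)$.

On a closed $3$-manifold, let $\cs(A)=\int\tr(A\,dA+\frac23A^3)$ be the Chern--Simons functional. We use the standard identities
\begin{align}
\cs(A+B)&=\cs(A)+\int\tr\big(2B\,\Omega_A+B\,dB+2AB^2+\tfrac23B^3\big),\label{eq:vary}\\
\cs(A|_{\partial Z})&=\int_Z\tr(\Omega_A^2)\quad\text{for a connection on a $4$-manifold $Z$.}\label{eq:stokes}
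\end{align}

Let $Y_L$ be the $0$-surgery on a link $L$ with vanishing linking numbers. A connection on $Y_L$ is \emph{normalized} if $A_1=\sum\alpha_iX_i$, where the $\alpha_i$ are closed forms representing the basis of $H^1(Y_L)$ dual to the meridians. Its curvature is then $O(2)$.

\begin{lem}\label{lem:cs}
Suppose that $w(L)\geq q\geq3$.
\begin{enumerate}
\item There is a normalized connection on $Y_L$ with curvature $O(q-1)$.
\item If $A$ is normalized, $\Omega_A=O(m)$ and $2m>q$, then $\cs(A)=\epsilon\,\mu_q(L)+O(q+1)$. The sign $\epsilon$ depends only on orientation conventions.
\end{enumerate}
\end{lem}

\begin{proof}
The longitude $l_i$ bounds a surface $\Sigma_i\subset E(L)$ and a disk $D_i$ in the surgery solid torus. The surfaces $S_i=D_i\cup-\Sigma_i$ form a basis of $H_2(Y_L)$, and $S_i$ is Poincar\'e dual to $\epsilon\alpha_i$.

Let $A$ be normalized with $\Omega_A=O(j)$, where $2\leq j\leq q-1$. We claim that
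\begin{equation}\label{eq:period}
\int_{S_i}\Omega_j=\sum_{|I|=j}\bar\mu_L(Ii)X_I .
\end{equation}
The boundary tori generate $H_2(E(L))$ and bound in $Y_L$, so $\Omega_j=dB$ on $E(L)$. There $A-B$ is flat modulo $O(j+1)$, and its holonomy sends $x_i$ to $1+X_i+O(2)$. It therefore sends $l_i\in G(L)_j$ to $1$ plus the class of $l_i$, which is the right side of \eqref{eq:period}. On the other hand, the holonomy of $A$ around $\partial D_i$ is $1+\int_{D_i}\Omega_j$ modulo $O(j+1)$. Passing to $A-B$ subtracts $\int_{l_i}B=\int_{\Sigma_i}\Omega_j$. This proves the claim.

If $j<q-1$, the periods \eqref{eq:period} vanish, so $\Omega_j=dB$ on all of $Y_L$. Then $A-B$ has curvature $O(j+1)$, and $\cs(A-B)=\cs(A)+O(2j)$ by \eqref{eq:vary}. Iterating proves (1), and reduces (2) to the case $\Omega_A=O(q-1)$.

Let $\cs_j$ be the degree $j$ part of $\cs(A)$. Differentiate the identity $\cs(\sum t^jA_j)=\sum t^j\cs_j$ at $t=1$, using \eqref{eq:vary}:
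\[
\sum_jj\cs_j=2\int\tr\Big(\sum_jjA_j\,\Omega_A\Big)=2\epsilon\sum_i\tr\Big(X_i\int_{S_i}\Omega_{q-1}\Big)+O(q+1).
\]
Now apply \eqref{eq:period}.
\end{proof}

\paritythm

\begin{proof}
Suppose that $q=w(L)$ is finite. By Lemma \ref{lem:cs}, there is a normalized connection $A$ on $Y_L$ with curvature $O(q-1)$, and the lowest nonzero term of $\cs(A)$ has degree $q$.

In both cases the intersection form of $Z$ is nondegenerate. Thus $H_2(Z;\R)\to H_2(Z,Y_L;\R)$ is onto, and $H_1(Y_L;\R)\to H_1(Z;\R)$ is injective. So $A$ extends to a connection on $Z$ which is a product near the boundary and has closed degree one part. The extension has curvature $O(2)$.

Suppose that an extension has curvature $O(j)$ with $j<q-1$. Then $\Omega_j$ vanishes near the boundary and defines a class in $H^2(Z,Y_L;\R)\otimes\f_j$. If this class is zero, a change supported in the interior makes the curvature $O(j+1)$. We cannot reach $O(q-1)$ in this way, because \eqref{eq:stokes} would give $\cs(A)=O(2q-2)$, whereas $q\geq3$. Hence for some $j$ the class is nonzero. In particular $b_2(Z)>0$.

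If $Z$ is definite, write this class as $\sum e_i\otimes P_i$, where the $e_i$ are orthonormal up to a common sign. By \eqref{eq:stokes},
\[
\cs(A)=\pm\sum\tr(P_i^2)+O(2j+1).
\]
Lemma \ref{lem:algebra}(1) now shows that $q=2j$.
\end{proof}

The next formula is in the spirit of Cochran's description of Milnor's invariants as linking numbers of derived curves \cite{Coc}.

\begin{lem}\label{lem:surgery}
Suppose that $w(L)\geq q\geq4$, and put $n=\lfloor q/2\rfloor$. Let $c_1\cup\dots\cup c_r\subset E(L)$ be a framed link on which surgery yields $S^3$ and carries $L$ to $L'$. Let $(\beta_{ij})$ be the inverse of its linking matrix. Assume that $c_i$ lies in $G(L)_{n_i}$, with $n_i\in\{n,q-n\}$ and class $P_i\in\f_{n_i}$, and that $\beta_{ij}=0$ whenever $n_i+n_j<q$. Then $w(L')\geq q$ and
\[
\mu_q(L')=\mu_q(L)\pm\sum_{n_i+n_j=q}\beta_{ij}\tr(P_iP_j)+\mathcal E,
\]
where the sum is over ordered pairs and the sign is universal. If $q$ is even, $\mathcal E=0$. If $q$ is odd, $\mathcal E$ is a linear combination of terms $\tr(X_s[P_i,P_j])$ with $n_i=n_j=n$.
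\end{lem}

\begin{proof}
Take a normalized connection $A$ on $Y_L$ with curvature $O(q-1)$. Near $c_i$ it is gauge equivalent modulo $O(q-1)$ to $\hat P_i\,d\theta$. Here $\theta\in\R/\Z$ parametrizes $c_i$, and $\hat P_i=P_i+O(n_i+1)$ is a logarithm of the holonomy. The structure group is contractible, so these gauge transformations extend over $Y_L$. After applying them and adding a form which is $O(q-1)$, we may assume that $A=\hat P_i\,d\theta$ near $c_i$. Lemma \ref{lem:cs} gives $\cs(A)=\epsilon\mu_q(L)+O(q+1)$.

Since $n\geq2$, each $c_i$ has linking number zero with each component of $L$. So $L'$ has vanishing linking numbers, and attaching $2$-handles to $Y_L\times I$ along the $c_i$ gives a cobordism to $Y_{L'}$. Extend $A$ as a product over $Y_L\times I$. Extend it over the $i$th handle as $\hat P_i\phi$, where $\phi$ is pulled back from a $1$-form on the core disk which equals $d\theta$ near its boundary. The square of the curvature vanishes everywhere. By \eqref{eq:stokes}, the resulting normalized connection $A'$ on $Y_{L'}$ satisfies $\cs(A')=\cs(A)$. Also
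\[
\Omega_{A'}=\sum\omega_i\hat P_i+O(q-1),
\]
where $\omega_i$ is a Thom form of the framed knot dual to $c_i$.

The dual knots have linking number zero with the components of $L'$, so $\omega_i=db_i$ on $Y_{L'}$. Up to a universal sign, $\int b_i\,\omega_j$ is the $(i,j)$ entry of their linking matrix, which is $-\beta_{ij}$. Put $B=\sum b_i\hat P_i$. Then $A'-B$ is normalized and has curvature $O(n+1)$. Since $3n>q$ and $n+q-1>q$, equation \eqref{eq:vary} gives
\[
\cs(A'-B)=\cs(A)-\sum_{i,j}\Big(\int b_i\,\omega_j\Big)\tr(\hat P_i\hat P_j)+2\int\tr(A'B^2)+O(q+1).
\]
As $B^2=\sum_{i<j}b_ib_j[\hat P_i,\hat P_j]$, the last integral is $O(2n+1)$, and its part of degree $2n+1$ has the form asserted for $\mathcal E$. In particular $\cs(A'-B)=O(q)$. Finally $2(n+1)>q$, so Lemma \ref{lem:cs}(2) applies to $L'$ in weight $\min\{q,w(L')\}$. It shows that $w(L')\geq q$ and yields the formula.
\end{proof}

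\section{Realizing Dwyer numbers by slice knots}\label{sec:realize}

We begin with an operation which makes sense in the boundary $M$ of any $4$-manifold $W$. Let $K\cup J_1\cup\dots\cup J_r$ bound disjoint disks in $W$, with $K$ null-homotopic in $M$, and frame each $J_i$ by its disk. Let $\Gamma$ be the kernel of $G(K)\to\pi_1(M)$, and choose $v_1,\dots,v_r\in\Gamma\cap G(K)_2$.

Write $v_i$ as a product of conjugates $\gamma x^{\pm1}\gamma^{-1}$ of the meridian $x$. Take a small meridian disk of $J_i$, based along the same path as $J_i$. For each factor, join it to a small meridian disk of $K$ by a thin band following $\gamma$. This gives disjoint disks $\delta_i\subset M$ such that $\eta_i=\partial\delta_i$ represents $v_i$, and $\delta_i$ meets $\bigcup J_j$ in a single point of $J_i$.

Now remove every intersection of $K$ with $\delta_i$ by sliding that strand over $J_i$ along an arc in $\delta_i$. Call the resulting knot $K'$ the \emph{slide of $K$ along the $(J_i,v_i)$}. A $0$-framed meridian cancels a surgery curve. Hence $(M,K')$ is also obtained from $(M,K)$ by surgery on the $J_i$ and on the $0$-framed curves $\eta_i$.

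\begin{lem}\label{lem:slide}
The slide has the following properties.
\begin{enumerate}
\item The knot $K'$ bounds a disk in $W$ homologous to the given disk for $K$.
\item If all $v_i\in\Gamma_2$, the choices can be made so that $K'$ is null-homotopic.
\item If all $v_i\in\Gamma_2$, all $J_i$ are null-homotopic in $M$, and $K$ is the unknot, then $K'$ has trivial algebraic self-linking number.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The knot $K'$ is a fusion of $K$ with parallel copies of the $J_i$. The algebraic number of copies of $J_i$ is $\pm\lk(K,\eta_i)=0$.

(2) Express $v_i$ so that its factors can be matched in pairs with the same $\gamma$ and opposite exponents. We may place their meridian disks in any order along a short arc of $K$, and we make matched disks adjacent. Up to homotopy in $M$, the slide for $\gamma x^{\pm1}\gamma^{-1}$ inserts the loop $\gamma^{-1}J_i^{\mp1}\gamma$ into $K$. Matched insertions cancel.

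(3) The $J_i$ and $\delta_i$ lift to the universal cover. Each lift of $K'$ is a fusion of a lift of $K$ with parallel copies of lifts of the $J_i$. Since $v_i\in\Gamma_2$, every lift of $\eta_i$ has linking number zero with every lift of $K$. So each lift of $J_i$ is used zero times algebraically, and the linking numbers between lifts of the knot remain zero.
\end{proof}

In $M_\ell$ we perform the slide inside $E(U)$, with each $v_i$ specified in the normal closure of $x$ in $G(K\cup U)$. We abbreviate $\mu_q(K\cup U)$ to $\mu_q(K)$. If $\Lambda$ is the linking matrix of the $J_i$, then the inverse of the linking matrix of $(J_1,\dots,J_r,\eta_1,\dots,\eta_r)$ is
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\Lambda&I\\ I&0\end{pmatrix}^{-1}=\begin{pmatrix}0&I\\ I&-\Lambda\end{pmatrix}.
\end{equation}
Suppose that $D(K)\geq q\geq4$, $n=\lfloor q/2\rfloor$ and $r=1$. If $J\in G(K\cup U)_n$ has class $P$ and $v\in G(K\cup U)_{q-n}$ has class $V$, then Lemma \ref{lem:surgery} gives $D(K')\geq q$ and
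\begin{equation}\label{eq:onepair}
\mu_q(K')-\mu_q(K)=\pm\begin{cases}2\tr(PV)-\Lambda\tr(V^2),&q\text{ even},\\ 2\tr(PV),&q\text{ odd}.\end{cases}
\end{equation}
Here $\mathcal E=0$ for odd $q$ because only one surgery curve has $n_i=n$.

Let $K_0$ be a small unknot. Then $G(K_0)=G(K_0\cup U)$ is the free group $F$ on $x,a_1,\dots,a_\ell$, and $\pi_1(M_\ell)$ is the free factor on the $a_j$.

\begin{lem}\label{lem:partner}
Let $q\geq6$ with $(\ell,q)\neq(1,7)$, and put $n=\lfloor q/2\rfloor$. Let $g\in\pi_1(M_\ell)$ lie in $F_k\setminus F_{k+1}$ with $k\leq n$, and let $P\in\f_n$ be the class of $\ad_x^{n-k}g$. Then some $v\in\Gamma_2\cap F_{q-n}$ has a class $V\in\f_{q-n}$ with $\tr(PV)\neq0$.
\end{lem}

\begin{proof}
If $\ell\geq2$, choose $j\geq1$ such that the class of $g$ is not a multiple of $X_j$, and take $v=\ad_x^{q-n-1}a_j$. If $\ell=1$, then $g$ is a nonzero power of $a_1$. Take $v=\ad_x^{n-1}a_1$ for even $q$, and $v=\ad_x^{n-2}[[x,a_1],a_1]$ for odd $q\geq9$. Each $v$ is a commutator of $x$ with an element of $\Gamma$. The three cases follow from parts (2), (1) and (3) of Lemma \ref{lem:algebra}, respectively.
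\end{proof}

In the next two propositions, $W$ and $q$ are as in Theorem \ref{thm:main}. Let $R$ be the kernel in Lemma \ref{lem:handles}, and let $k$ be the largest integer with $R\subset F_k$. Free groups are residually nilpotent, so $k$ exists unless $R=1$, in which case we set $k=\infty$.

\begin{prop}\label{prop:hslice}
Put $n=\lfloor q/2\rfloor$, and assume one of the following.
\begin{enumerate}
\item[(a)] $k\leq n$.
\item[(b)] $k>n$, $b_2(W)>0$, and either $q$ is even or $W$ is not definite.
\end{enumerate}
Then some null-homotopic knot with Dwyer number $q$ is H-slice in $W$. If $k<n$ or $k=\infty$, it has trivial algebraic self-linking number.
\end{prop}

\begin{proof}
We slide $K_0$ using elements $v_i\in\Gamma_2$. By Lemma \ref{lem:slide}, the resulting knot is H-slice and may be taken to be null-homotopic. The disks supplied by Lemma \ref{lem:handles} are kept away from $K_0$ and its standard disk.

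(a) Choose $g\in R\setminus F_{k+1}$ and a slice knot representing it. Since $\ad_x^{n-k}g$ lies in the normal closure of $g$, it is represented by a fusion $J$ of parallel copies of that knot, with bands in $E(K_0\cup U)$. Take $v$ from Lemma \ref{lem:partner}. Replacing $v$ by $v^{-1}$ changes the sign of the nonzero term $2\tr(PV)$ in \eqref{eq:onepair} and preserves the other term. So one of the two slides has $\mu_q\neq0$, and its Dwyer number is $q$.

(b) Here $R\subset F_2$, so $H_1(M_\ell)\to H_1(W)$ is an isomorphism. Then $H_2(W)\to H_2(W,M_\ell)$ is onto, and the intersection form is unimodular. Given classes $e_i\in H_2(W)$, represent their images by disjoint disks. The boundaries $J_i$ lie in $R\subset F_{n+1}$, and $\Lambda_{ij}=\pm e_i\cdot e_j$. Let $v_1=\ad_x^{n-1}a_1\in\Gamma_2$, with class $V_1\in\f_n$.

If $q$ is even, choose $e_1$ with $e_1\cdot e_1\neq0$ and slide along $(J_1,v_1)$. In \eqref{eq:onepair} we have $P=0$, so $\mu_q=\pm\Lambda_{11}\tr(V_1^2)\neq0$.

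If $q$ is odd, the form is indefinite and unimodular, so it represents zero \cite[Chapter II]{MH}. Choose $e_1,e_2$ with $e_1\cdot e_1=0$ and $e_1\cdot e_2\neq0$. Lemma \ref{lem:partner} with $g=a_1$ provides $v_2\in\Gamma_2\cap F_{n+1}$ whose class satisfies $\tr(V_1V_2)\neq0$. Slide along both pairs. In Lemma \ref{lem:surgery}, assign $n$ to $\eta_1$ and $n+1$ to $J_1,J_2,\eta_2$. Its hypothesis holds by \eqref{eq:matrix}, because $\Lambda_{11}=0$. Again $\mathcal E=0$, so
\[
\mu_q=\pm2\big(\tr(P_1V_1)-\Lambda_{12}\tr(V_1V_2)\big),
\]
where $P_1\in\f_{n+1}$ is the class of $J_1$. This is nonzero for at least one of $v_2$ and $v_2^{-1}$.

If $k<n$ or $k=\infty$, the curves $J$ and $J_i$ are null-homotopic in $M_\ell$, and Lemma \ref{lem:slide}(3) applies.
\end{proof}

In a definite manifold, odd Dwyer numbers will require homologically essential disks. We have no initial control over the Milnor invariants of the boundary of such a disk, so we remove them one weight at a time.

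\begin{prop}\label{prop:definite}
If $W$ is definite and $b_2(W)>0$, then some null-homotopic knot with Dwyer number $q$ is slice in $W$.
\end{prop}

Before the proof we record the obstruction.

\begin{lem}\label{lem:obstruct}
Let $W$ be any $4$-manifold with boundary $M_\ell$, and let $K$ be null-homologous in $M_\ell$. If $b_2(W)=0$ and $K$ is slice in $W$, then $D(K)=\infty$. If $W$ is definite and $K$ is H-slice in $W$, then $D(K)$ is even or infinite.
\end{lem}

\begin{proof}
In both cases the disk has intersection number zero with every class in $H_2(W)$. It therefore induces the $0$-framing, and its exterior $Z$ has boundary $Y_{K\cup U}$. The exact sequence of $(W,Z)$ shows that $H_2(Z)\to H_2(W)$ is an isomorphism. Apply Theorem \ref{thm:parity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:definite}]
First, $R=1$. Otherwise Proposition \ref{prop:hslice}(a), applied to a large odd integer, would contradict Lemma \ref{lem:obstruct}. So every knot which is slice in $W$ is null-homotopic in $M_\ell$.

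For $p\geq4$, a \emph{comb} of degree $p$ is an element
\[
\tau=\tr\big(X_0\cdot\ad_{X_{j_1}}\cdots\ad_{X_{j_{p-2}}}X_0\big),\qquad 0\leq j_s\leq\ell .
\]
Let $P$ and $V$ be iterated brackets of total degree $p$ which together contain $X_0$ at least twice. Then $\tr(PV)$ is an integral combination of combs. Indeed, invariance of $\tr$ moves one $X_0$ outside all the brackets, and the Jacobi identity moves another to the innermost position. By Theorem \ref{thm:milnor} and the remarks following it, $\mu_p(K)$ is therefore a rational combination of combs whenever $K$ is null-homotopic and $D(K)\geq p$. Also, by Lemma \ref{lem:partner}, there is a nonzero comb of degree $q$.

\emph{Step 1: adding a comb.} Suppose that $K\cup J_0$ bounds disjoint disks, that $\lk(K,J_0)=e$, and that $D(K)\geq p$. Let $\tau$ be a comb of degree $p$ and let $t\in\Z$. We claim that we can add $2te\,\tau$ to $\mu_p(K)$ while preserving these hypotheses and the homology class of the disk for $K$.

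Put $n=\lfloor p/2\rfloor$. Then $\tau=\pm\tr(PV)$, where
\[
P=\ad_{X_{j_{n-1}}}\cdots\ad_{X_{j_1}}X_0,\qquad V=\ad_{X_{j_n}}\cdots\ad_{X_{j_{p-2}}}X_0 .
\]
The curve $J_0$ is homologous to $x^e$ in $E(K\cup U)$. Form the group commutator corresponding to $P$, with $J_0$ in place of the innermost $x$. It has class $eP$, and it is represented by a fusion $J$ of parallel copies of $J_0$, with bands missing $J_0$. The signs of these copies sum to zero, so $J$ has framing $\Lambda=0$.

Let $v$ be the $(\pm t)$th power of the commutator corresponding to $V$. Slide $K$ along $(J,v)$, keeping $\delta$ away from $J_0$. The new knot and $J_0$ still bound disjoint disks in the same homology classes. For the appropriate sign, \eqref{eq:onepair} proves the claim.

\emph{Step 2: raising the Dwyer number.} Call $K$ \emph{good} if it bounds a disk in $W$ inducing a nonzero framing $f$. By Lemma \ref{lem:handles}(2), a class of nonzero square gives a good knot, and its Dwyer number is at least $4$. Given a good knot with $D(K)\geq p\geq4$, we construct one with Dwyer number greater than $p$.

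Write $\mu_p(K)=\sum r_s\tau_s$, where $r_s$ is rational and the comb $\tau_s$ has degree $m_s\geq2$ in $X_0$. Choose $h>0$ such that all $r_sh/(2f)$ are integers. Let $J_0$ be a parallel copy of $K$. Let $K_h$ be a fusion of $h$ further copies, oriented alike, inside a thin neighborhood of $K$ missing $J_0$. Then $K_h\cup J_0$ bounds disjoint disks, $\lk(K_h,J_0)=hf$, and $K_h$ has framing $h^2f$.

The inclusion $E(K\cup U)\subset E(K_h\cup U)$ preserves the meridians and longitudes of $U$, and it sends $x$ to $x^h$ modulo commutators. Thus \eqref{eq:Ulong} gives $D(K_h)\geq p$, and the classes of the longitudes of $U$ change by the substitution $X_0\mapsto hX_0$. By cyclic symmetry,
\[
\mu_p(K_h)=\sum r_sh^{m_s}\tau_s .
\]
Every coefficient is a multiple of $2hf$, because $m_s\geq2$. Step 1 now cancels the terms one at a time, and the resulting knot is good.

\emph{Step 3.} By Step 2 there is a good knot with Dwyer number greater than $q$. Apply Step 1 with $J_0$ a parallel copy, $t=1$, and $\tau$ a nonzero comb of degree $q$. The result has $\mu_q=2f\tau\neq0$.
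\end{proof}

\mainthm

\begin{proof}
Both ``only if'' statements follow from Lemma \ref{lem:obstruct}. Proposition \ref{prop:hslice} gives existence in (2), and together with Proposition \ref{prop:definite} it gives existence in (1). The condition ``$k<n$ or $k=\infty$'' of Proposition \ref{prop:hslice} holds for all large $q$. It holds for all $q\geq6$ when $W$ is simply connected, since then $k=1$.
\end{proof}

\begin{remark}\label{rem:handles}
The manifold $W=(\natural^\ell S^1\times B^3)\#T^4$ has $b_2=6$, yet every knot which is slice in it is concordant to the unknot. This follows from the covering argument of \cite[Section 2]{KR}. The cover corresponding to $\pi_1(M_\ell)$ is a connected sum of $\natural^\ell S^1\times B^3$ with infinitely many manifolds whose compact subsets embed in $S^4$. A lifted slice disk can therefore be transferred to $\natural^\ell S^1\times B^3$, and then pushed off the spine into a collar.
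\end{remark}

\section{Knots in other 3-manifolds}\label{sec:other}

We first determine when $D(K,\gamma)$ is defined. The idea is to build a knot whose exterior is a chain of hyperbolic pieces, so long that no freely indecomposable subgroup of bounded rank reaches both ends. We use two known theorems.

\begin{thm}[Kawauchi \cite{Kaw}]\label{thm:kawauchi}
Let $T$ be a nonempty proper $1$-submanifold of a $3$-manifold $N$ which meets each sphere in $\partial N$ in at least three points. There are a proper $1$-submanifold $T^*\subset N$ and a map $N\to N$, homotopic to the identity rel boundary, with the following properties. The map takes a tubular neighborhood of $T^*$ diffeomorphically to one of $T$, and takes $E(T^*)$ to $E(T)$. The exterior $E(T^*)$ is hyperbolic, with its non-torus boundary totally geodesic.
\end{thm}

\begin{thm}[Weidmann \cite{Wei}]\label{thm:weidmann}
For each $r$ there is a number $c(r)$ with the following property. Let a noncyclic, freely indecomposable group of rank at most $r$ act minimally and without inversions on a tree, so that no nontrivial element fixes two edges. Then the quotient graph has at most $c(r)$ vertices.
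\end{thm}

\referencethm

\begin{proof}
Duality gives $H^2(E(K))\cong H_1(M)/\langle[K]\rangle$. Since $\chi(E(K))=0$, there is an abstract isomorphism
\begin{equation}\label{eq:H1}
H_1(E(K))\cong\Z\oplus H_1(M)/\langle[K]\rangle .
\end{equation}
Suppose that $G(\gamma)$ maps to a free group, inducing an isomorphism on $H_1$. For $K$ homologous to $\gamma$, \eqref{eq:H1} lets us send the free generators to lifts of a basis of $H_1(E(K))$. So $\gamma$ is a reference curve.

Conversely, let $\gamma$ be a reference curve. Let $r$ be the rank of $G(\gamma)$, and fix $s>c(r)$. Choose a Heegaard handlebody $H\subset M$ of genus at least two whose spine $\Theta$ is a bouquet of circles, one of which is $\gamma$. Theorem \ref{thm:kawauchi} applies to such a bouquet after we delete a ball around its vertex.

Apply it first to $\Theta\subset M$. We obtain a handlebody $H^1$, identified with $H$, whose exterior $N_0$ is hyperbolic. Next apply it to the spine of $H^i$ inside $H^i$, for $1\leq i<s$. We obtain $H^{i+1}\subset H^i$ with a hyperbolic region $N_i$ between their boundaries. Finally apply it to the copy of $\gamma$ in $H^s$. We obtain a knot $K$ with hyperbolic exterior $N_s$ in $H^s$.

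Composing the maps gives $f\colon M\to M$, homotopic to the identity, which takes $K$ to $\gamma$ and $E(K)=N_0\cup\dots\cup N_s$ to $E(\gamma)$. Moreover,
\begin{equation}\label{eq:ends}
f(N_0\cup\dots\cup N_{s-1})\subset M\setminus\Theta,\qquad f(N_1\cup\dots\cup N_s)\subset H\setminus\gamma .
\end{equation}
The knot $K$ is homologous to $\gamma$. The map of exteriors has degree one, so it is onto on $H_1$, and hence an isomorphism on $H_1$ by \eqref{eq:H1}.

The surfaces $\partial H^i$ split $G(K)$ as a graph of torsion-free groups over a segment with $s+1$ vertices. In the universal cover of $N_i$, the stabilizers of distinct geodesic boundary planes meet trivially, because a common nontrivial element would have its axis in both planes. So no nontrivial element fixes two edges of the Bass--Serre tree.

Let $B$ be the image of a homomorphism $G(\gamma)\to G(K)$ which induces an isomorphism on $H_1$. Then $G(\gamma)\to B$ and $B\to G(K)$ both induce isomorphisms on $H_1$. By Grushko's theorem, $B$ is the free product of a free group and of noncyclic, freely indecomposable groups $B_j$ of rank at most $r$. By Theorem \ref{thm:weidmann}, a minimal subtree for $B_j$ projects to a subsegment which misses one end. So, after conjugation, $B_j$ is carried by one of the two unions in \eqref{eq:ends}.

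Let $\bar B_j$ be its image under $f$ in $\pi_1(M\setminus\Theta)$ or $\pi_1(H\setminus\gamma)$, accordingly. The composite $H_1(B_j)\to H_1(\bar B_j)\to H_1(E(\gamma))$ is injective. Hence the first map is an isomorphism and the second is injective.

The group $\pi_1(M\setminus\Theta)$ is free, and $\pi_1(H\setminus\gamma)$ is the free product of a free group with the peripheral $\Z^2$ of $\gamma$. By Kurosh's theorem, either $\bar B_j$ is free or it has a free factor conjugate to a rank two peripheral subgroup. In the second case that factor would inject into $H_1(E(\gamma))$. This is impossible, since the image of $H_1(\partial E(\gamma))$ has rank one. So every $\bar B_j$ is free, and replacing each $B_j$ by $\bar B_j$ gives the required map from $G(\gamma)$ to a free group.

By \eqref{eq:H1}, a class $y$ can therefore contain a reference curve only if $H_1(M)/\langle y\rangle$ is torsion-free. If this holds for $y=0$ and for all even classes, then $H_1(M)=0$. In a homology sphere, abelianization shows that every knot is a reference curve.
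\end{proof}

In particular, cup products of classes in $H^1(E(\gamma))$ vanish for a reference curve. The kernel of $H^2(M)\to H^2(E(\gamma))$ is cyclic, so this excludes every knot in $T^3$.

For a null-homotopic knot $K\subset M$, again let $\Gamma=\ker(G(K)\to\pi_1(M))$, and define
\[
\widetilde D(K)=\sup\{q\mid\text{some longitude of $K$ lies in }\Gamma_{q-1}\}.
\]
The groups $G(K)/\Gamma_m$ with their peripheral structure are invariant under topological concordance \cite{Ste1} and local knotting \cite[Section 2.1]{Ste2}. Hence so is $\widetilde D$. The universal cover of $M$ minus a ball embeds in $S^3$ \cite[Lemma 2.11]{BN}. Fix such an embedding. Any finite set of lifts of $K$ then forms a link in $S^3$.

\begin{lem}\label{lem:sublinks}
For $q\geq3$, we have $\widetilde D(K)\geq q$ if and only if $w(L)\geq q$ for every finite set $L$ of lifts of $K$.
\end{lem}

\begin{proof}
The group $\Gamma$ is the fundamental group of the complement of all the lifts, and it maps to each $G(L)$. This gives the forward implication.

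Conversely, suppose that the $0$-framed longitude $l$ of a lift lies in $\Gamma_j$ with $j<q-1$. The meridians normally generate $\Gamma$. So modulo $\Gamma_{j+1}$, $l$ equals a word $z\in F_j$ in the meridians of a finite set $L$ of lifts, which we take to include the given one. Theorem \ref{thm:milnor} for $L$ shows that $z\in F_{j+1}$, whence $l\in\Gamma_{j+1}$. Induction on $j$ finishes the proof.
\end{proof}

In $\mathbb{RP}^3$ a null-homotopic knot has two lifts, so the value $7$ must again be excluded.

\otherthm

\begin{proof}
Put $M=\partial W$, $\pi=\pi_1(M)$ and $n=\lfloor q/2\rfloor$. Some prime summand of $M$ is aspherical or has nontrivial finite fundamental group, so $[M]$ is nonzero in $H_3(\pi)$. It vanishes in $H_3(\pi_1(W))$. Hence the surjection $\pi\to\pi_1(W)$ has a nontrivial element $g$ in its kernel.

For the unknot, $G(K_0)=\pi*\langle x\rangle$, and $\Gamma$ is free on the meridians $x_h=hxh^{-1}$ of the lifts, for $h\in\pi$. Put $y=x_g$ and $u=\ad_x^{n-1}y$. Since $u$ lies in the normal closure of $g$, Lemma \ref{lem:handles} and fusion give a curve $J$ representing $u$ such that $K_0\cup J$ bounds disjoint disks. Let
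\[
v=u^{\sigma}\ \text{ with }\sigma=\pm1\quad(q\text{ even}),\qquad v=\ad_x^{n-2}[[x,y],y]\quad(q\text{ odd}).
\]
Let $K$ be the slide of $K_0$ along $(J,v)$. By Lemma \ref{lem:slide}, it is null-homotopic and H-slice, and it has trivial self-linking number.

For a finite set $S\subset\pi$, let $L_S$ be the corresponding set of lifts of $K$. It is obtained from an unlink by surgery on finitely many lifted pairs $(J_h,\eta_h)$. Any finite collection which includes the pairs whose disks meet that unlink will do. The classes $P_h\in\f_n$ and $V_h\in\f_{q-n}$ of these curves are obtained from the expressions for $u$ and $v$ by substituting $X_h$ for $x$ and $X_{hg}$ for $y$, and setting the variables outside $S$ to zero. The inverse linking matrix has the form \eqref{eq:matrix}, so Lemma \ref{lem:surgery} gives $w(L_S)\geq q$.

Now take $S=\{1,g\}$. Then $P_h=V_h=0$ unless $h=1$, or $h=g$ and $g^2=1$. For even $q$,
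\[
\mu_q(L_S)=\pm\Big(2\sigma\sum_h\tr(P_h^2)-\sum_{h,h'}\Lambda_{hh'}\tr(P_hP_{h'})\Big).
\]
By Lemma \ref{lem:algebra}(1), this is nonzero for some choice of $\sigma$.

For odd $q\geq9$, consider the degree in $X_g$. The term $2\tr(P_1V_1)$ has degree $3$, and it is nonzero by Lemma \ref{lem:algebra}(3). The only other possible terms are $2\tr(P_gV_g)$, of degree $q-3$, and the terms $\tr(X_s[P_1,P_g])$ in $\mathcal E$, of degree at least $n\geq4$. So $\mu_q(L_S)\neq0$ in this case too. Lemma \ref{lem:sublinks} now gives $\widetilde D(K)=q$.
\end{proof}

\end{document}
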